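\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Derivation of the Schr\"odinger--KdV system]
{On the derivation of the Schr\"odinger--Korteweg-de Vries system from the Kawahara equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the Schr\"odinger--Korteweg-de Vries description of resonant long and short waves on the time scale of the KdV equation, for the Kawahara equation and large $H^1$ profiles. The two equations of this system have different time scales, and for this reason its consistency has been questioned. We show that each equation holds on its own scale, and that they are linked by the conservation of the mass in each bound state of the Schr\"odinger operator. The main ingredient is a modified energy that controls both envelopes uniformly in the scaling parameter, although the Hamiltonian is indefinite.
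\end{abstract}

\maketitle

\section{Introduction}

We study the interaction of long and short waves for the Kawahara equation
\begin{equation}\label{kaw}
\p_tu+5\p_x^3u+3\p_x^5u+\p_x(u^2)=0,\qquad t,x\in\R,
\end{equation}
where $u$ is real. This equation \cite{Kaw} models capillary-gravity waves with Bond number slightly below $1/3$. The coefficients are normalized so that the dispersion relation $\omega(\xi)=3\xi^5-5\xi^3$ satisfies $\omega'(1)=\omega'(0)=0$. Thus a packet with wave number $1$ travels together with the long waves. The ansatz
\[
u\approx\e^2\big(V+2\re(Ae^{i(x+2t)})\big),\qquad X=\e x,
\]
leads formally to the Schr\"odinger--KdV system
\begin{equation}\label{skdv}
\begin{cases}
i\p_SA=-15\p_X^2A+2VA,& S=\e^2t,\\
\p_TV+5\p_X^3V+\p_X(V^2+2|A|^2)=0,& T=\e^3t.
\end{cases}
\end{equation}

A system of this form was proposed for water waves by Kawahara, Sugimoto and Kakutani \cite{KSK}, and a related one for plasmas in \cite{NHMI}. With $S=T$ and an additional cubic term, its Cauchy problem has been studied at length; see for instance \cite{BOP,CL}. Deconinck, Nguyen and Segal \cite{DNS} objected that the known derivations give no cubic term, and that the two time variables in \eqref{skdv} are of different orders; see also \cite{LN}. This leaves open whether, and in what sense, \eqref{skdv} describes true solutions for times $t\sim\e^{-3}$, when the long wave begins to move.

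The rigorous results that we know concern other regimes. Colin and Lannes \cite{CoL} justified a long wave--short wave system in which the long wave has neither KdV dispersion nor self-interaction. Molinet and Wang \cite{MW} proved that \eqref{kaw} converges to the KdV equation in $H^1$ under the long wave scaling, which excludes a short wave of the above size. Nonlinear adiabatic theorems are known for the Landau--Pekar equations \cite{FG,LRSS}, for data in a ground state. Here we answer the question for \eqref{kaw}, allowing several bound states and radiation of any size.

Put $k=1/\e$. The function $U^\e(T,X)=\e^{-2}u(\e^{-3}T,\e^{-1}X)$ solves
\begin{equation}\label{U}
\p_TU+5\p_X^3U+3\e^2\p_X^5U+\p_X(U^2)=0.
\end{equation}
We take real data $U^\e_0\in H^\infty$ such that, as $\e\to0$,
\begin{equation}\label{data}
\norm{U_0^\e-V_0-2\re(A_0e^{ikX})}_2\to0,\qquad
\norm{(\p_X+\e^2\p_X^3)U_0^\e}_2=O(1).
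\end{equation}
The solutions are global, since the mass and the Hamiltonian control the $H^2$ norm. Fix an even smooth function $0\le\chi\le1$, supported in $[-\frac1{10},\frac1{10}]$ and equal to $1$ on $[-\frac1{20},\frac1{20}]$. With $D=-i\p_X$, $\Pi=\chi(\e D)$ and $\theta=kX+2k^3T$, define
\begin{equation}\label{split}
V^\e=\Pi U^\e,\qquad A^\e=\Pi(e^{-i\theta}U^\e),\qquad
U^\e=V^\e+2\re(A^\e e^{i\theta})+W^\e.
\end{equation}
All profiles $V_0,A_0\in H^1$, with $V_0$ real, occur in \eqref{data}: take $U_0^\e=\Pi V_0+2\re(e^{ikX}\Pi A_0)$.

Let $H_V=-15\p_X^2+2V$. We write $\lambda_1<\lambda_2<\cdots$ for its negative eigenvalues and $\psi_j[V]$ for real normalized eigenfunctions. If $X^2V_0\in L^2$, then $H_{V_0}$ has finitely many eigenvalues, and all are negative. Set
\[
m_j=|\ip{A_0}{\psi_j[V_0]}|^2,\qquad J=\{j:m_j>0\}.
\]
Let $\cO$ be the set of real $V\in H^1$ with the following two properties:
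\begin{itemize}
\item $\lambda_j<0$ exists for every $j\in J$;
\item if $p,q,r\in J$ and $r\notin\{p,q\}$, then $\lambda_p+\lambda_q-\lambda_r$ is neither zero nor a negative eigenvalue of $H_V$.
\end{itemize}
This set is open for the $L^2$ topology. The second condition is void if $|J|\le1$. The limit equation is
\begin{equation}\label{lim}
\p_TV+5\p_X^3V+\p_X\Big(V^2+2\sum_{j\in J}m_j\psi_j[V]^2\Big)=0,\qquad V(0)=V_0.
\end{equation}
It has the form of Mel'nikov's KdV equation with self-consistent sources \cite{Mel}, except that $H_V$ is not the Lax operator. Our main result is the following.

\begin{theorem}\label{main}
Let $V_0,A_0\in H^1$, with $V_0$ real, $X^2V_0\in L^2$ and $V_0\in\cO$. Assume \eqref{data}.

(a) Limit equation. Equation \eqref{lim} has a unique maximal solution $V\in C([0,T_*);H^1)$ with values in $\cO$. If $T_*<\infty$, then $V(T)$ converges in $L^2$, as $T\to T_*$, to a point outside $\cO$. We have $T_*=\infty$ if $J=\emptyset$, and also if $J=\{1\}$ and $\int V_0<0$.

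Moreover, the following statements hold as $\e\to0$, for every $T_0<T_*$.

(b) Long wave. $V^\e\to V$ and $W^\e\to0$ in $C([0,T_0];L^2\cap L^\infty)$.

(c) Short wave, fast time. For every $L>0$,
\[
\sup_{0\le T\le T_0,\ 0\le S\le L}
\norm{A^\e(T+\e S)-e^{-iSH_{V(T)}}A^\e(T)}_2\to0.
\]

(d) Short wave, slow time. Let $c_j^\e(T)=\ip{A^\e(T)}{\psi_j[V(T)]}$ for $j\in J$. Then $|c_j^\e|^2\to m_j$ uniformly on $[0,T_0]$, and
\[
\int_0^{T_0}\Big\|A^\e-\sum_{j\in J}c_j^\e\psi_j[V]\Big\|_\infty^2\,dT\to0.
\]
\end{theorem}

So the first equation of \eqref{skdv} holds with a frozen potential and without a cubic term. The second holds with $|A|^2$ replaced by its average over the fast time. The conservation of the $m_j$ closes the system. The theorem does not identify the phases of the $c_j^\e$ or the limit after $T_*$, and we do not treat the full water wave problem.

\begin{remark}
The source term changes the dynamics at leading order. Let $V_0=-45\sech^2X$ and $A_0=\alpha\sech X\tanh X$ with $2|\alpha|^2=3375$. Then $J=\{2\}$, and \eqref{lim} has the global solution $V=-45\sech^2(X+55T)$, a solitary wave of the type found in \cite{NHMI}. Under the KdV flow this depression would disperse. The limit $V$ is unchanged if we add to $A_0$ any $H^1$ function in the continuous subspace of $H_{V_0}$.
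\end{remark}

Let us explain the proof. In the variable $T$, the equation for $A^\e$ contains the term $\e^{-1}V^\e A^\e$, so a direct energy estimate loses a factor $e^{C/\e}$. The Hamiltonian does not help, because $\norm{\p_XV}_2^2$ and $\norm{\p_XA}_2^2$ enter it with opposite signs. We observe that the nontrivial resonant triples of \eqref{U} are the three roots of an equation $\xi-\e^2\xi^3=\mathrm{const}$. Hence $\norm{(\p_X+\e^2\p_X^3)U}_2^2$ is not changed by resonant interactions, and its symbol vanishes exactly at $0$ and $\pm k$. A cubic correction, in the manner of \cite{CKSTT,Kwon}, then gives a uniform $H^1$ bound for both envelopes.

With this bound we average over the fast time by weak convergence, as Bornemann \cite{Bor} did for adiabatic problems. It remains to show that the radiation is never trapped, although new eigenvalues may emerge from the continuous spectrum. For this we follow the whole spectral measure of $A^\e$ through its Stieltjes transform. Embedded eigenvalues are excluded by Kato's weighted identity \cite{Kato}.

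Section 2 contains the uniform estimates and Section 3 the averaging argument. Theorem \ref{main} is proved in Section 4.

\subsection*{Notations}
We write $\ip fg=\int f\bar g$ and $\norm\cdot_p=\norm\cdot_{L^p(\R)}$. Throughout, $I=[0,T_1]$ is an arbitrary bounded interval. Implicit constants may depend on $I$ and on the bounds in \eqref{data}, but not on $\e$.

We use the following standard facts, for real $V$ in a bounded subset of $H^1$. The operator $H_V$ is self-adjoint on $H^2$, its essential spectrum is $[0,\infty)$, and its eigenvalues are simple. The resolvent $R_V(z)=(H_V-z)^{-1}$ maps $H^s$ to $H^{s+2}$ for $-3\le s\le1$. The group $e^{-iSH_V}$ is bounded on $H^{\pm1}$ and $H^{\pm3}$. On the spectral subspace of $(-\infty,0]$, the $L^2$ and $H^3$ norms are equivalent. By the resolvent identity, a negative eigenvalue $\lambda_j$, its projection, and $\psi_j[V]^2\in H^1$ are locally Lipschitz functions of $V\in L^2$.

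\section{Uniform estimates}

In this section we drop the superscript $\e$. Equation \eqref{U} reads
\[
iU_T=\omega_\e(D)U+D(U^2),\qquad \omega_\e(\xi)=3\e^2\xi^5-5\xi^3.
\]

\begin{lemma}\label{energy}
The quantity
\[
E=\int (U_X+\e^2U_{XXX})^2+\frac{14}{15}\e^2UU_X^2-\frac2{15}U^3\,dX
\]
satisfies $\displaystyle\frac{dE}{dT}=-\frac{28}{15}\e^2\int UU_X^3\,dX$.
\end{lemma}

\begin{proof}
For $\xi_1+\xi_2+\xi_3=0$ put $p=\xi_1\xi_2\xi_3$ and $q=\frac12\sum\xi_j^2$. Then $\sum\xi_j^3=3p$, $\sum\xi_j^5=5pq$ and $\sum\xi_j^7=7pq^2$. With $n(\xi)=(\xi-\e^2\xi^3)^2$ we get
\[
\sum\omega_\e(\xi_j)=15p(\e^2q-1),\qquad
\sum\xi_jn(\xi_j)=p(\e^2q-1)(7\e^2q-3).
\]
Let $\Lambda(m)$ be the cubic form in $U$ with multiplier $m$, normalized by $\Lambda(1)=\int U^3$. Then $\Lambda(q)=3\int UU_X^2$, so the cubic part of $E$ is $\Lambda(m)$ with $m=\frac2{45}(7\e^2q-3)$.

The derivative of the quadratic part of $E$ is $\frac{2i}3\Lambda(\sum\xi_jn(\xi_j))$. The linear terms of the equation contribute $-i\Lambda(m\sum\omega_\e(\xi_j))$ to the derivative of $\Lambda(m)$. These two expressions cancel. The nonlinear term $-2UU_X$ contributes $0$ to the derivative of $\int U^3$, and $-2\int UU_X^3$ to that of $\int UU_X^2$.
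\end{proof}

\begin{proposition}\label{bound}
For small $\e$, uniformly on $I$,
\[
\norm V_{H^1}+\norm A_{H^1}\lesssim1,\qquad
\norm{(\e D)^jW}_2\lesssim\e\quad(0\le j\le3).
\]
\end{proposition}

\begin{proof}
Let $N=1+\norm{U_X+\e^2U_{XXX}}_2$. Near $0$ and $\pm k$, the symbol $|\xi-\e^2\xi^3|$ is comparable to the distance from these points. On the Fourier support of $W$ it is $\gtrsim k(1+\e|\xi|)^3$. Since $\norm U_2$ is conserved,
\[
\norm V_2+\norm A_2\lesssim1,\qquad \norm{V_X}_2+\norm{A_X}_2\lesssim N,\qquad
\norm{(\e D)^jW}_2\lesssim\e N.
\]
It suffices to prove $N\lesssim1$. As long as $\e N\le1$, the inequality $\norm f_\infty^2\le\norm f_2\norm{f_X}_2$ gives
\[
\norm A_\infty+\norm U_\infty+\norm{\e U_X}_\infty\lesssim N^{1/2},\qquad
\norm{\e U_X}_2\lesssim1.
\]
So the cubic part of $E$ is $O(N^{1/2})$, and $N^2\sim1+|E|$.

Put $Z=2\re(Ae^{i\theta})$ and $Y=2\re(iAe^{i\theta})$. Then $\e U_X=Y+\e G$ with $\norm G_2\lesssim N$, and
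\[
\Big|\e^2\int UU_X^3-k\int UY^3\Big|
\lesssim\norm U_2\norm G_2(\norm Y_\infty+\norm{\e U_X}_\infty)^2\lesssim N^2.
\]
Now write $U=V+Z+W$ in $\int UY^3$. By the Fourier supports, $\int VY^3=0$, and the terms of $ZY^3$ containing a power of $e^{i\theta}$ integrate to zero. The remaining term of $ZY^3$ is $3i|A|^4-3i|A|^4=0$. Finally,
\[
k\Big|\int WY^3\Big|\le k\norm W_2\norm Y_2\norm Y_\infty^2\lesssim N^2.
\]
Lemma \ref{energy} therefore gives $|dE/dT|\lesssim1+|E|$. Gronwall's inequality and a continuity argument finish the proof.
\end{proof}

Next we derive the equations for the envelopes.

\begin{lemma}\label{eqs}
The following statements hold uniformly on $I$.

(a) $V_T+5V_{XXX}+(V^2+2|A|^2)_X=O(\e)$ in $H^{-3}$.

(b) We have
\begin{equation}\label{Aeq}
iA_T=kH_VA+25D^3A+2D(VA)+r,\qquad \norm r_{H^{-3}}\lesssim1.
\end{equation}
For fixed $z\notin\R$ and $\varphi\in C_c^\infty(0,T_1)$,
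\[
\int\varphi(T)\ip r{R_V(z)A}\,dT=O(\e).
\]

(c) $\norm{V(T)}_2\to\norm{V_0}_2$ and $\norm{A(T)}_2\to\norm{A_0}_2$. Also $V(0)\to V_0$ and $A(0)\to A_0$ in $L^2$.
\end{lemma}

\begin{proof}
(a) By the Fourier supports,
\[
\Pi(U^2)=\Pi(V^2+2|A|^2)+\Pi\big(W(2U-W)\big).
\]
By Proposition \ref{bound}, this equals $V^2+2|A|^2+O(\e)$ in $L^2$. Moreover $\norm{\e^2\p_X^5V}_{H^{-3}}\lesssim\e^2\norm V_{H^2}\lesssim\e$.

(b) Expanding $\omega_\e(k+D)-\omega_\e(k)$, we find
\begin{equation}\label{Aexact}
iA_T=(15kD^2+25D^3+15\e D^4+3\e^2D^5)A+(k+D)\Pi(e^{-i\theta}U^2).
\end{equation}
The terms containing $D^4$ and $D^5$ are $O(\e)$ in $H^{-3}$. Let $W_2=\chi(\e D/4)(e^{-2i\theta}U)$. This function only involves frequencies at which $U=W$, so $\norm{W_2}_2\lesssim\e$. By the Fourier supports,
\[
\Pi(e^{-i\theta}U^2)=\Pi\big(2VA+2\bar AW_2+2Ve^{-i\theta}W+2AW+e^{-i\theta}W^2\big).
\]

The last three products are $O(\e^2)$ in $H^{-3}$. For $W^2$ this follows from $L^1\subset H^{-3}$. In the other two, $e^{-i\theta}W$ and $W$ have frequencies at least $k/20$ in modulus. Thus either the output frequency is at least $k/40$, and we gain $k^{-3}$, or the frequency of $V$ or $A$ is at least $k/40$, and we have an $L^1$ bound $O(\e^2)$.

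Next, $(k+D)(1-\Pi)(VA)=O(\e)$ in $H^{-3}$, and the symbol of $(k+D)\Pi-k$ is $O(|\xi|)$. We conclude that \eqref{Aeq} holds with
\[
r=2k\bar AW_2+O(\e)\quad\text{in }H^{-3}.
\]

The main term of $r$ is not resonant. Indeed,
\[
i\p_TW_2=m(D)W_2+O(k)\quad\text{in }L^2,\qquad
m(\xi)=k^3\big(\omega(2+\e\xi)+4\big),
\]
and $m\ge2k^3$ on the Fourier support of $W_2$. Hence, in $L^2$,
\[
kW_2=\p_TY_2+O(\e),\qquad Y_2=ik\,m(D)^{-1}W_2=O(\e^3).
\]
From \eqref{U} and \eqref{Aexact} we have $\norm{V_T}_2+\norm{A_T}_2\lesssim k^2$, and so $\norm{\p_T(A\,R_V(z)A)}_2\lesssim k^2$. An integration by parts in $T$ proves the last claim of (b).

(c) Convergence at $T=0$ follows from \eqref{data}. By Proposition \ref{bound}, the conserved mass and the conserved Hamiltonian satisfy
\begin{gather*}
\int U^2=\norm V_2^2+2\norm A_2^2+O(\e),\\
\int 3\e^4U_{XX}^2-5\e^2U_X^2+\tfrac23\e^2U^3=-4\norm A_2^2+O(\e).
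\end{gather*}
This gives the convergence of the two norms.
\end{proof}

\section{Averaging of the coupling terms}

Take any sequence $\e\to0$. We pass to subsequences freely, using a diagonal argument so that they serve for all intervals $I$. By Proposition \ref{bound} and Lemma \ref{eqs}(a), $V^\e$ converges to some $V\in L^\infty(I;H^1)$. The convergence holds in $C(I;L^2_{loc})$, and weakly in $H^1$ uniformly in $T$. We write $H=H_{V(T)}$.

Let $\cB$ be a closed ball of $H^1$ containing all $A^\e(T)$, $T\in I$. With the weak topology it is a compact metric space. Hence there are probability measures $\nu_T$ on $\cB$ such that
\begin{equation}\label{young}
\int_IG(T,A^\e(T))\,dT\to\int_I\E\,G(T,a)\,dT,\qquad G\in C(I\times\cB).
\end{equation}
Here $\E$ denotes integration in $a$ with respect to $\nu_T$. If $G\ge0$ is only lower semicontinuous, the right side is at most the lower limit of the left side.

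For each eigenvalue $\lambda$ of $H$, of either sign, let $\psi_\lambda$ be a real normalized eigenfunction. Put $c_\lambda=\ip a{\psi_\lambda}$ and $\mu_\lambda=\E|c_\lambda|^2$.

\begin{lemma}\label{avg}
For a.e.\ $T$, we have $a=\sum_\lambda c_\lambda\psi_\lambda$ for $\nu_T$-a.e.\ $a$. Moreover $\E\,c_\lambda\bar c_{\lambda'}=0$ for $\lambda\ne\lambda'$, and
\begin{equation}\label{four}
\E\,c_\lambda\bar c_{\lambda'}c_{\lambda''}\bar c_{\lambda'''}=0
\quad\text{unless}\quad\lambda+\lambda''=\lambda'+\lambda'''.
\end{equation}
The limit $V$ solves
\begin{equation}\label{Vrho}
V_T+5V_{XXX}+(V^2+2\rho)_X=0,\qquad
\rho=\E|a|^2=\sum_\lambda\mu_\lambda\psi_\lambda^2\in L^\infty(I;H^1).
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty$, \eqref{Aeq} gives
\[
i\e\p_T\ip{A^\e}\phi=\ip{A^\e}{H\phi}+o(1)
\]
uniformly on $I$. Apply $\e\p_T$ to $\ip{A^\e}{\phi_1}\overline{\ip{A^\e}{\phi_2}}$, test in $T$, and use \eqref{young}. For a.e.\ $T$ we obtain
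\[
\E\,\ip a{H\phi_1}\overline{\ip a{\phi_2}}=\E\,\ip a{\phi_1}\overline{\ip a{H\phi_2}}.
\]
This holds first for a countable dense set of test functions, and then for all $\phi_1,\phi_2\in H^2$. It says that the nonnegative trace class operator $\gamma\phi=\E\,\ip\phi aa$ commutes with $H$.

The eigenspaces of $\gamma$ with nonzero eigenvalue are finite dimensional and invariant under the resolvent of $H$. Hence they are spanned by eigenfunctions of $H$. Since the eigenvalues of $H$ are simple, $\gamma=\sum\mu_\lambda\ip\cdot{\psi_\lambda}\psi_\lambda$. This proves the first two claims.

The same argument applied to a product of four factors, followed by the choice of eigenfunctions as test functions, gives \eqref{four}. Finally, $a\mapsto\int|a|^2\phi$ is continuous on $\cB$ for $\phi\in C_c^\infty$. So Lemma \ref{eqs}(a) gives \eqref{Vrho}.
\end{proof}

\begin{lemma}\label{strong}
We have $V^\e\to V$ in $C(I;H^s)$ for every $s<1$. For every $T$, the operator $H$ has no positive eigenvalue.
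\end{lemma}

\begin{proof}
Let $\Phi$ be smooth and bounded with bounded derivatives. Mollifying \eqref{Vrho}, we obtain Kato's identity
\begin{equation}\label{kato}
\frac d{dT}\int\Phi V^2=\int-15\Phi'V_X^2+5\Phi'''V^2+\tfrac43\Phi'V^3+4\rho(\Phi V)_X.
\end{equation}
For $\psi=\psi_\lambda$ put $Q=15\psi_X^2+\lambda\psi^2$. Then $Q_X=4V\psi\psi_X$, so
\begin{equation}\label{Q}
\int V\psi\psi_X=0,\qquad\int\psi^2(\Phi V)_X=\frac12\int\Phi'Q.
\end{equation}
Taking $\Phi=1$, we see that $\norm{V(T)}_2=\norm{V_0}_2$. By Lemma \ref{eqs}(c), the weak convergence of $V^\e$ is therefore strong in $C(I;L^2)$. Interpolation gives the first claim.

Now let $\Phi\ge\frac12$ be nondecreasing, with $\Phi'\lesssim\Phi^{1/2}$ and $|\Phi'''|\lesssim\Phi$. We claim that, uniformly in $\lambda$,
\begin{equation}\label{press}
\int\Phi'Q\lesssim1+\int\Phi V^2.
\end{equation}
Put $v(X)=\norm V_{L^2(X,\infty)}$, so that $\int\Phi'v^2\le\int\Phi V^2$.

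If $\lambda\ge0$, then $15\psi_X^2\le Q$. From $Q(X)=-4\int_X^\infty V\psi\psi_X$ we get
\[
\sup_{[X,\infty)}Q\lesssim v(X)\sup_{[X,\infty)}Q^{1/2}.
\]
Thus $Q\lesssim v^2$, and \eqref{press} follows.

If $\lambda=-15\kappa^2$ with $\kappa>0$, put $g=\psi_X+\kappa\psi$. Then
\[
Q=15g^2-30\kappa g\psi,\qquad
g(X)=-\frac2{15}\int_X^\infty e^{-\kappa(Y-X)}V(Y)\psi(Y)\,dY.
\]
Hence $|g|\lesssim v$. Since $\norm\psi_\infty\lesssim1$ and $\Phi'(X)\lesssim\Phi(Y)^{1/2}$ for $X\le Y$,
\[
\int\Phi'\kappa|g\psi|\lesssim\int\Phi^{1/2}|V\psi|\le\norm{\Phi^{1/2}V}_2.
\]
This proves \eqref{press}.

Let $\Phi_0$ be smooth and nondecreasing, equal to $1$ for $X\le0$ and to $X^2$ for $X\ge2$. Take $\Phi=\Phi_0/(1+\Phi_0/n)$. Since $\sum\mu_\lambda\lesssim1$, \eqref{kato}--\eqref{press} and Gronwall's inequality bound $\int\Phi V^2$ uniformly in $n$. Therefore $V(T)\in L^1(0,\infty)$.

If $\lambda>0$ were an eigenvalue, we would have $Q>0$ and $|Q_X|\le C_\lambda|V|Q$. Then $Q$ would have a positive limit at $+\infty$, which contradicts $\psi\in H^1$.
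\end{proof}

\begin{lemma}\label{fast}
For every $L>0$, uniformly for $T\in I$ and $0\le S\le L$,
\begin{equation}\label{frozen}
A^\e(T+\e S)-e^{-iSH}A^\e(T)\to0\quad\text{in }L^2\cap L^\infty.
\end{equation}
Furthermore,
\begin{equation}\label{far}
\lim_{R\to\infty}\limsup_{\e\to0}\int_I\norm{A^\e(T)}_{L^\infty(|X|>R)}^2\,dT=0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Aeq} and Lemma \ref{strong}, the function $A^\e(T+\e S)$ solves $i\p_SA=HA+o(1)$ in $H^{-3}$. So the difference in \eqref{frozen} tends to zero in $H^{-3}$. It is bounded in $H^1$, and \eqref{frozen} follows by interpolation.

For $a\in\cB$, Duhamel's formula reads
\[
e^{-iSH}a=e^{15iS\p_X^2}a-2i\int_0^Se^{15i(S-S')\p_X^2}\big(V(T)e^{-iS'H}a\big)\,dS'.
\]
The functions $V(T)e^{-iS'H}a$ are bounded in $H^1$ and uniformly small at infinity in $L^2$. Thus, for $S\le L$, the integrand lies in a fixed compact subset of $H^{3/4}$. The integral therefore tends to zero in $L^\infty(|X|>R)$ as $R\to\infty$, uniformly in $a$, $T$ and $S$.

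The $L^4_SL^\infty_X$ Strichartz estimate gives
\[
\frac1L\int_0^L\norm{e^{15iS\p_X^2}a}_\infty^2\,dS\lesssim L^{-1/2}.
\]
In \eqref{far}, replace $A^\e(T)$ by $A^\e(T+\e S)$ and average over $S\in[0,L]$. This changes the integral by $O(\e L)$. By \eqref{frozen}, the left side of \eqref{far} is then $O(L^{-1/2})$, and $L$ is arbitrary.
\end{proof}

Let $\sigma_T^\e$ be the spectral measure of $H_{V^\e(T)}$ in the state $A^\e(T)$. Its Stieltjes transform is
\[
F^\e(T,z)=\ip{R_{V^\e}(z)A^\e}{A^\e}=\int\frac{d\sigma^\e_T(\lambda)}{\lambda-z}.
\]
Given a potential $V$ and a function $a$, we write $a_z=R_V(z)a$.

\begin{proposition}\label{spec}
The measures $\sigma_T^\e$ converge narrowly to measures $\sigma_T$, and $F^\e(T,z)$ converges uniformly in $T$ to the Stieltjes transform $F(T,z)$ of $\sigma_T$. For a.e.\ $T$,
\begin{equation}\label{Feq}
\p_TF=\sum_\lambda\frac{\mu_\lambda\beta_\lambda}{(\lambda-z)^2}
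+4\,\E\int(|a|^2)_X\,a_z\overline{a_{\bar z}}\,dX,
\end{equation}
where the $\beta_\lambda$ are bounded and independent of $z$. Moreover,
\begin{equation}\label{mass}
\sigma_T((-\infty,0])=\sum_{j\in J}m_j\quad\text{for all }T,\qquad
\sum_\lambda\mu_\lambda\delta_\lambda\le\sigma_T\quad\text{for a.e.\ }T.
\end{equation}
\end{proposition}

\begin{proof}
We differentiate $F^\e$, using Lemma \ref{eqs} and $\p_TR_V=-2R_VV_TR_V$. The terms of size $k$ cancel, because $H_V$ commutes with its resolvent. In the terms containing $D^3$ we insert
\[
a=(H_V-z)a_z=(H_V-\bar z)a_{\bar z},
\]
and the parts with constant coefficients cancel as well. The result is
\[
\p_TF^\e=(G_2+G_4)(V^\e,A^\e)-i\ip r{A^\e_{\bar z}}+i\ip{A^\e_z}r+O(\e),
\]
where
\begin{align*}
G_2(V,a)={}&2\int\big(5V_{XXX}+(V^2)_X\big)a_z\overline{a_{\bar z}}
+50i\big(\ip{D^3a_z}{Va_{\bar z}}-\ip{Va_z}{D^3a_{\bar z}}\big)\\
&+2i\big(\ip{Da_z}{Va}-\ip{Va}{Da_{\bar z}}\big),\\
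G_4(V,a)={}&4\int(|a|^2)_X\,a_z\overline{a_{\bar z}}.
\end{align*}
All these terms are bounded, since $a_z\in H^3$. Thus $F^\e$ is uniformly Lipschitz in $T$. The measures $\sigma^\e_T$ are tight: their supports are bounded below, and their first moments are bounded by Proposition \ref{bound}. This gives the asserted convergence along a subsequence. By Lemma \ref{eqs}(c), $\sigma_T$ has mass $\norm{A_0}_2^2$, and $\sigma_0$ is the spectral measure of $H_{V_0}$ in the state $A_0$.

We now pass to the limit. The terms containing $r$ disappear by Lemma \ref{eqs}(b). By the resolvent identity, $a_z\in H^{5/2}$ is a Lipschitz function of $V\in H^{3/4}$, uniformly for $a\in\cB$. The same is then true of $G_2$ and $G_4$. By Lemma \ref{strong}, we may replace $V^\e$ by $V$ in both.

The function $G_2(V,\cdot)$ is continuous on $\cB$. Indeed, multiplication by $V$ is compact from $H^1$ to $L^2$, and $a\mapsto a_z\overline{a_{\bar z}}$ is weakly continuous with values in $H^3$. So \eqref{young} applies to $G_2$.

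For the quartic term we write $G_4=-4\int|a|^2(a_z\overline{a_{\bar z}})_X$. The integral over $|X|\le R$ is continuous on $\cB$, and the rest is $O(\norm a^2_{L^\infty(|X|>R)})$. Using \eqref{young} and \eqref{far}, and letting $R\to\infty$, we obtain
\[
\p_TF=\E\,G_2+\E\,G_4.
\]

Since $G_2$ comes from a bounded sesquilinear form on $H^1$, Lemma \ref{avg} gives $\E\,G_2=\sum\mu_\lambda G_2(V,\psi_\lambda)$. For $a=\psi_\lambda$ we have $a_z=\psi_\lambda/(\lambda-z)$. The second line of $G_2$ then vanishes by \eqref{Q}. The first line equals $\beta_\lambda(\lambda-z)^{-2}$, and $\beta_\lambda$ is bounded because $\lambda\le0$. This proves \eqref{Feq}.

By Lemmas \ref{avg} and \ref{strong}, $\nu_T$-a.e.\ $a$ lies in the spectral subspace of $(-\infty,0]$. Hence the right side of \eqref{Feq} is holomorphic on $\mathbb C\setminus(-\infty,0]$, with locally uniform bounds. The same holds for $F(T,z)-F(0,z)$. By Stieltjes inversion, $\sigma_T=\sigma_0$ on $(0,\infty)$. The total masses agree, so the first part of \eqref{mass} follows.

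Finally, let $0\le f\in C_0(\R)$. Then $f(H_{V^\e})\to f(H)$ in norm, and $\ip{f(H)a}a$ is lower semicontinuous on $I\times\cB$. Hence
\[
\sum_\lambda\mu_\lambda f(\lambda)=\E\ip{f(H)a}a\le\int f\,d\sigma_T
\]
for a.e.\ $T$. A countable dense set of such $f$ gives the second part of \eqref{mass}.
\end{proof}

\section{Proof of the main theorem}

We keep the subsequence and the limit $V\in C([0,\infty);L^2)$ of Section 3. Let $T_*\in(0,\infty]$ be the first time at which $V(T)\notin\cO$. We first show that the masses of the bound states are conserved.

\begin{lemma}\label{pop}
Let $T_0<T_*$. For $j\in J$, $|\ip{A^\e}{\psi_j[V]}|^2\to m_j$ uniformly on $[0,T_0]$. For a.e.\ $T\le T_0$, we have $\mu_{\lambda_j}=m_j$ for $j\in J$, and $\mu_\lambda=0$ for all other eigenvalues.
\end{lemma}

\begin{proof}
Fix $j\in J$, and write $\psi_j$, $c_j$ for $\psi_{\lambda_j}$, $c_{\lambda_j}$. Locally in time there is a circle that separates $\lambda_j$ from the rest of the spectrum, both for $V$ and for $V^\e$ with $\e$ small. The convergence of $F^\e$ and the identity \eqref{Feq} extend to this circle by analyticity. Integrating $F^\e$ over it, we get, uniformly in $T$,
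\[
|\ip{A^\e}{\psi_j}|^2\to n_j(T):=\sigma_T(\{\lambda_j(T)\}).
\]
Thus $n_j(0)=m_j$, and $n_j=\mu_{\lambda_j}$ a.e.\ by \eqref{young}.

Now integrate \eqref{Feq} over the circle. The double poles do not contribute. Hence $n_j$ is Lipschitz and
\begin{equation}\label{nj}
n_j'=8\re\E\Big[\bar c_j\int(|a|^2)_X\,\psi_j\,\mathcal R_ja\,dX\Big],\qquad
\mathcal R_ja=\sum_{\lambda\ne\lambda_j}\frac{c_\lambda\psi_\lambda}{\lambda-\lambda_j}.
\end{equation}
Write $a=\sum_{l\in J}c_l\psi_l+a'$, and put $\delta(T)=\sum_{l\in J}(m_l-n_l(T))$. By \eqref{mass},
\[
\E\norm{a'}_{H^1}^2\lesssim\E\norm{a'}_2^2\le\delta.
\]
So the terms of \eqref{nj} with at least two factors $a'$ are $O(\delta)$.

The other terms are sums of expressions
\[
\frac{\E\,\bar c_jc_\lambda c_{\lambda'}\bar c_{\lambda''}}{\lambda-\lambda_j}
\int(\psi_{\lambda'}\psi_{\lambda''})_X\,\psi_j\psi_\lambda\,dX,\qquad\lambda\ne\lambda_j,
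\]
in which at least two of $\lambda,\lambda',\lambda''$ have their index in $J$. By \eqref{four}, we may assume $\lambda+\lambda'=\lambda_j+\lambda''$. Since $V\in\cO$ and $H$ has no positive eigenvalue, this forces $\{\lambda,\lambda'\}=\{\lambda_j,\lambda''\}$. As $\lambda\ne\lambda_j$, we get $\lambda'=\lambda_j$ and $\lambda''=\lambda$. The integral is then $\int(\psi_j\psi_\lambda)_X\,\psi_j\psi_\lambda=0$.

We have shown that $|n_j'|\lesssim\delta$ for every $j\in J$. Therefore $|\delta'|\lesssim\delta$, and $\delta(0)=0$ gives $\delta\equiv0$. It follows that $n_j\equiv m_j$, and that $a'=0$ almost surely.
\end{proof}

By Lemma \ref{pop} and \eqref{Vrho}, $V$ solves \eqref{lim} on $[0,T_*)$. For uniqueness we use the local theory of Kenig, Ponce and Vega \cite{KPV}, in the version with a forcing term due to Bona and Zhang \cite{BZ}.

\begin{lemma}[\cite{KPV,BZ}]\label{forced}
Let $v_0\in H^1$ and $g\in L^1(0,1;H^1)$ be real. The problem
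\[
v_T+5v_{XXX}+(v^2)_X=g,\qquad v(0)=v_0,
\]
has a solution $v\in C([0,\tau];H^1)$ with $v_X\in L^4(0,\tau;L^\infty)$. The time $\tau>0$ depends only on the norms of $v_0$ and $g$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V_1\in L^\infty H^1\cap CL^2$ be a solution of \eqref{lim} on a compact interval, with values in $\cO$. Its source term $g=-2\p_X\sum m_j\psi_j[V_1]^2$ lies in $L^\infty H^1$. Let $v$ be given by Lemma \ref{forced}, with this $g$ and the same initial value. Mollifying the equation for the difference, we find
\[
\frac d{dT}\norm{V_1-v}_2^2=-2\int v_X(V_1-v)^2,
\]
so $V_1=v$. Iterating in time, we get $V_1\in CH^1$ and $\p_XV_1\in L^4L^\infty$.

Let $V_2$ be another such solution. The source term is a locally Lipschitz function of the potential, from $L^2$ to $L^2$. Hence, as long as $V_2$ is close to $V_1$,
\[
\frac d{dT}\norm{V_1-V_2}_2^2\lesssim(1+\norm{\p_XV_1}_\infty)\norm{V_1-V_2}_2^2.
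\]
This proves uniqueness. In particular, $T_*$ and the restriction of $V$ to $[0,T_*)$ do not depend on the subsequence, and $V$ is the maximal solution.

If $J=\emptyset$, the conditions defining $\cO$ are void and $T_*=\infty$. Suppose that $J=\{1\}$ and $\int V_0<0$. Take a real $\phi\in C_c^\infty$ with $\phi(0)=1$, and put $\phi_\eta(X)=\phi(\eta X)$. Since $V^2+2\rho$ is bounded in $L^1$, \eqref{Vrho} gives, for each fixed $T$,
\[
\int V(T)\phi_\eta^2=\int V_0\phi_\eta^2+O(\eta).
\]
Thus $\ip{H\phi_\eta}{\phi_\eta}\to2\int V_0<0$ as $\eta\to0$. So $H$ always has a negative eigenvalue, and $T_*=\infty$. This proves (a).

Since the limit is unique, it suffices to prove (b)--(d) along our subsequence. Part (b) follows from Lemma \ref{strong} and Proposition \ref{bound}, and part (c) is \eqref{frozen}. The first claim of (d) is contained in Lemma \ref{pop}.

For the second claim of (d), the region $|X|>R$ is controlled by \eqref{far} and by the decay of the $\psi_j[V(T)]$, which is uniform for $T\le T_0$. In the region $|X|\le R$ we apply \eqref{young} to
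\[
G(T,a)=\Big\|a-\sum_{j\in J}\ip a{\psi_j}\psi_j\Big\|_{L^\infty(|X|\le R)}^2.
\]
This function is continuous on $[0,T_0]\times\cB$, and it vanishes almost surely by Lemmas \ref{avg} and \ref{pop}. Letting $R\to\infty$ completes the proof.
\end{proof}

\end{document}
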